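# Formations of *n* interacting particles in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Justh and Krishnaprasad proved global convergence and non-collision for two steered unit-speed vehicles in space, and left open the analysis of their averaged law for $n$ vehicles. We give a closed-form $n$-vehicle rectilinear law, identical to theirs when $n=2$, which aligns the vehicles from almost every initial state while preventing collision and dispersal. We also determine exactly which formations a static $SE(3)$-invariant law can stabilize exponentially. These include every circling and helical formation, and each can be stabilized, without collisions, on an open set of full measure. Finally, we show that the two-vehicle rectilinear theorem fails for the averaged law for every $n\ge3$.

## I. Introduction

The problem considered here is to steer a swarm of constant-speed vehicles into formation using only relative positions and headings. The vehicles should neither collide nor scatter, and they should need no leader, memory or common reference direction.

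Justh and Krishnaprasad [1] modeled such vehicles as particles subject to gyroscopic forces, and showed that the possible formations are rectilinear, circling or helical. For two vehicles they proved global convergence and non-collision under a rectilinear law and a circling law [1, Props. 4 and 5]. For $n$ vehicles they proposed averaging the pairwise terms, and gave simulations. The planar theory is in [2], with a local $n$-vehicle result in [3].

Later $n$-vehicle designs build on coupled oscillators and consensus [4]–[6]. The closest is that of Scardovi, Leonard and Sepulchre [5]. They stabilize parallel motion by a static invariant law, but their circling and helical laws use either a shared reference vector or internal consensus variables. They do not treat collisions. Almost global alignment of headings alone is proved in [7], and collision-free flocking is well understood when speeds may vary [8], [9].

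To our knowledge, the following results are the first to combine constant speed, static invariant feedback, guaranteed separation and almost global convergence for arbitrary $n$. Section IV gives the rectilinear law. Sections III and V identify the formations that can be stabilized exponentially, and stabilize each of them almost globally. Section VI returns to the averaged law, proving a counterexample and a positive result for large gain.

## II. Formation model

Vehicle $j$ has position $r_j$, natural frame $(x_j,y_j,z_j)$ and natural curvatures $(u_j,v_j)$. Its path depends only on $a_j=u_jy_j+v_jz_j$, so we write

$$\dot r_j=x_j,\qquad \dot x_j=a_j,\qquad |x_j|=1,\quad a_j\perp x_j,\qquad j=1,\dots,n, \tag{1}$$

with $n\ge2$. Put $\rho_{jk}=|r_j-r_k|$, $e_{jk}=(r_j-r_k)/\rho_{jk}$ and $P_j=I-x_jx_j^T$.

Fix a safety distance $\rho_0\ge0$. Let $\mathcal M$ be the manifold of states $\zeta=(r_j,x_j)_j$, modulo translations, with all $\rho_{jk}>\rho_0$. A law $a=a(\zeta)$ is *invariant* if it commutes with rotations, and *anonymous* if it also commutes with relabeling. These are the symmetries required in [1].

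The averaged rectilinear law of [1] is

$$a_j=\frac1n\sum_{k\ne j}P_j\Big[\mu(\rho_{jk})x_k\mp\eta(\rho_{jk})(e_{jk}\cdot x_j)e_{jk}-f(\rho_{jk})e_{jk}\Big]. \tag{2}$$

We assume:

- (A1) $f=h'$ is locally Lipschitz on $(\rho_0,\infty)$.
- (A2) $h(\rho)\to\infty$ as $\rho\to\rho_0$ and as $\rho\to\infty$.
- (A3) $\mu$ and $\eta$ are locally Lipschitz.
- (A4) $\mu>\eta/2\ge0$.

In [1], $\rho_0=0$ and $\eta>0$, and the standard example is

$$f(\rho)=\alpha\,(1-r_o^2/\rho^2),\qquad \alpha,r_o>0. \tag{3}$$

## III. Shape variables and equilibria

A *formation* is a state $\zeta^*\in\mathcal M$ together with a rigid velocity field $r\mapsto v+\omega\times r$ that equals $x_j$ at each $r_j$. The controls $a_j^*=\omega\times x_j$ keep its shape constant. Their common norm is $(|\omega|^2-(\omega\cdot v)^2)^{1/2}$. If this is nonzero, we call the formation *curved*; these are the circling and helical formations. Otherwise all headings equal one vector $p$, we may take $\omega=0$, and the formation is *rectilinear*.

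An anonymous law can maintain the formation only if

- (S) every combination of a relabeling and a rotation that fixes $\zeta^*$ also fixes $a^*$.

This is automatic when the vehicles are not collinear, because $\zeta^*$ then determines the rigid field.

Let $\mathcal T$ be the set of rotated copies of $\zeta^*$, together with their relabelings when an anonymous law is sought. Let $d$ be the distance to $\mathcal T$. A locally Lipschitz invariant law *stabilizes the formation exponentially* if it equals $a^*$ at $\zeta^*$ and, for some $C,\sigma>0$, gives $d(t)\le Ce^{-\sigma t}d(0)$ whenever $d(0)$ is small.

**Proposition 1:** A formation can be stabilized exponentially if and only if either

1. it is curved, or
2. it is rectilinear, and the projections of $r_1,\dots,r_n$ onto $p^\perp$ are affinely independent (so $n\le3$).

The law can be taken smooth, and anonymous if (S) holds.

**Proof:** Suppose neither condition holds. Then there is $\nu\in\mathbb R^n\setminus\{0\}$ with $\sum\nu_j=0$ and $\sum\nu_jr_j^*\parallel p$. Under a stabilizing law, the invariant function $\varphi=x_1\cdot\sum\nu_jr_j$ satisfies

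$$\dot\varphi=\sum\nu_j(x_1\cdot x_j-1)+a_1\cdot P_1\sum\nu_jr_j=O(d^2).$$

Exponential decay then gives $\varphi(\zeta)-\varphi(\zeta^*)=O(d^2)$ near $\zeta^*$. But moving each $r_j^*$ by $\epsilon\nu_jp$ changes $\varphi$ by $\epsilon|\nu|^2$, a contradiction.

Now suppose 1 or 2 holds. A nontrivial rotation can fix $\zeta^*$ only if all positions and headings lie along one line. In that case $x_j-x_k=\omega\times(r_j-r_k)$ is both parallel and normal to the line, so the formation is rectilinear with coincident projections. This is excluded. Hence the shape space $\mathcal M/SO(3)$ is a manifold near $\zeta^*$.

In a frame moving with the rigid field, the linearization of (1) is

$$\delta\dot r_j=\delta x_j-\omega\times\delta r_j,$$

with $\delta\dot x_j$ freely assignable in $x_j^\perp$. In case 1 the plane $x_j^\perp$ is not preserved by $\omega\times{}$, so this system is controllable. In case 2 it misses only the components $p\cdot\delta r_j$. Infinitesimal rigid motions change these by an arbitrary affine function of the projected positions, so they account for all of them. In both cases the linearized shape dynamics are controllable.

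Apply the linear-quadratic regulator. Under (S), use coordinates in which the finite symmetry group of the shape acts linearly, and weights invariant under that group. The regulator is unique, so it inherits the symmetry. We obtain, near $\mathcal T$, a smooth law $a^0$ and a smooth function $W_0$, both with the required symmetries, such that

$$W_0\asymp d^2,\qquad \dot W_0\big|_{a^0}\le-\sigma W_0 \tag{4}$$

for some $\sigma>0$. □

## IV. Rectilinear formation law

By Proposition 1, no prescribed rectilinear shape with $n\ge4$ can be stabilized exponentially. As in [1], we therefore seek convergence to a set. Define

$$U=\frac1n\sum_{j<k}h(\rho_{jk}),\qquad F_j=-\nabla_{r_j}U,\qquad m=\frac1n\sum_jx_j,\qquad c=|m|.$$

For $m\ne0$, write $p=m/c$ and $x_j=c_jp+w_j$ with $w_j\perp p$. Then $\sum F_j=0$, $\sum w_j=0$ and $\sum c_j=nc$. Put

$$D=\sum_j|w_j|^2,\qquad \chi=\sum_j|c_j/c-1|.$$

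Let $\bar\mu$, $\bar\eta$ and $2A$ be the averages over all pairs of $\mu(\rho_{jk})$, $\eta(\rho_{jk})$ and $\eta(\rho_{jk})e_{jk}e_{jk}^T$. Thus $0\le A\le\frac12\bar\eta I$.

We consider the Lyapunov function candidate and law

$$V=U-n\ln c,\qquad a_j=P_j(\lambda m+F_j\mp Ax_j), \tag{5}$$

where the scalar $\lambda$ is still to be chosen. We have

$$\dot V=-\sum x_j\cdot F_j-c^{-1}\sum p\cdot a_j,\qquad P_jp=|w_j|^2p-c_jw_j,\qquad |P_jp|=|w_j|.$$

The terms in $\lambda$ contribute $-\lambda D$. Since $\sum F_j=0$, the terms in $F_j$ contribute $\sum(c_j/c-1)\,x_j\cdot F_j$.

For the terms in $A$, put $g_j=w_j^TAw_j-|w_j|^2p^TAp$. Then

$$p\cdot P_jAx_j=-c_jg_j+(1-2c_j^2)\,p^TAw_j.$$

Because $\sum w_j=0$, we may replace $1-2c_j^2$ by $2(c^2-c_j^2)$ in the sum over $j$. These terms therefore contribute

$$\mp\sum g_j\;\mp\;\sum(c_j/c-1)\big[g_j+2(c_j+c)\,p^TAw_j\big].$$

Now $|g_j|\le\frac12\bar\eta|w_j|^2$, and $|p^TAw_j|\le\frac14\bar\eta$ because $p\perp w_j$. Hence

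$$\dot V\le-(\lambda-\tfrac12\bar\eta)D+\chi\big(\max_j|F_j|+\tfrac32\bar\eta\big). \tag{6}$$

In the spirit of Sontag's formula [10], we choose

$$\lambda=\bar\mu+\frac{\Gamma\chi}{D},\qquad \Gamma=\max_j|F_j|+3\bar\mu. \tag{7}$$

By (A4), this gives

$$\dot V\le-(\bar\mu-\tfrac12\bar\eta)D\le0. \tag{8}$$

The law (5), (7) is anonymous. **For $n=2$ we have $\chi\equiv0$, so it is exactly (2)**, and $V$ is the Lyapunov function of [1] up to normalization.

Within $\{m\neq0\}$, the set $\{D=0\}$ consists of two disjoint closed pieces. One is the aligned set $\mathcal A=\{x_1=\dots=x_n\}$, on which we put $\lambda P_jm=0$. The other is the set $\Sigma$ where every $x_j=\pm p$ and both signs occur. The gain (7) is singular on $\Sigma$, and we must show that $\Sigma$ is almost never approached.

**Proposition 2:** Assume (A1)–(A4), with either sign in (5). For almost every initial state in $\mathcal M$, the solution of (1), (5), (7) exists for all $t\ge0$ and satisfies

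$$h(\rho_{jk}(t))\le nV(0)-\Big[\tbinom n2-1\Big]\min h. \tag{9}$$

In particular, all separations remain in a compact subset of $(\rho_0,\infty)$. The solution converges to

$$M=\{x_1=\dots=x_n=p,\quad F_j\parallel p\ \text{ for all }j\}.$$

When $\eta\equiv0$, $M$ is exactly the set of rectilinear equilibria.

**Proof:** *Step 1: a change of time.* Near $\mathcal A$, let $\delta$ be the distance to $\mathcal A$. Then $D\asymp\delta^2$ and $\chi=O(\delta^2)$, and both have local Lipschitz constants $O(\delta)$. Also $P_jm$ is smooth and $O(\delta)$. So $(\chi/D)P_jm$ and $\chi^2/D$, extended by zero on $\mathcal A$, are locally Lipschitz.

Let $X$ be the closed-loop vector field. Put $Y=\psi X$, where $\psi=D/(D+\chi^2)$ and $\psi=1$ on $\mathcal A$. Since $\chi>0$ on $\Sigma$, near $\Sigma$ we have

$$Y=\kappa Y_0+DY_1,\qquad \kappa=\frac{\Gamma\chi}{D+\chi^2}>0. \tag{10}$$

Here $Y_0$ is the smooth field $\dot r_j=0$, $\dot x_j=P_jm$, while $\kappa$ and $Y_1$ are locally Lipschitz. Thus $Y$ extends to a locally Lipschitz field on $\{m\ne0\}$ that vanishes on $\Sigma$. Denote its time by $\tau$.

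*Step 2: limit sets.* By (A2), the sublevel sets of $V$ are compact subsets of $\{m\neq0\}$. By (8), the orbits of $Y$ exist for all $\tau\ge0$ and obey (9). By LaSalle's principle, each limit set lies in $\{D=0\}$. Being connected, it lies in $\mathcal A$ or in $\Sigma$.

Suppose it lies in $\mathcal A$. Then $\psi\to1$, so $t=\int\psi\,d\tau\to\infty$. On an invariant subset of $\mathcal A$ the $a_j$ are all equal, so the $P_jF_j$ are all equal. They sum to zero, so they vanish, and the limit set lies in $M$. It remains to show that the other case occurs only on a null set.

*Step 3: an orbit approaching $\Sigma$ converges to a point.* Along such an orbit, not itself in $\Sigma$, each $c_j$ tends to some $s_j=\pm1$. Hence $c\to c_*=\frac1n\sum s_j$. For large $\tau$, (10) gives

$$n\frac{dc}{d\tau}=\kappa cD+O(D^{3/2}),\qquad |Y|=O(\sqrt D),\qquad |c_*-c|\le D/n.$$

The first estimate uses $|P_jp|=|w_j|$, and the last uses $1-|c_j|\le|w_j|^2$. So $c$ increases to $c_*$, and

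$$\frac{d}{d\tau}\sqrt{c_*-c}\le-\epsilon_1\sqrt D\le-\epsilon_2|Y|$$

for some $\epsilon_1,\epsilon_2>0$. The orbit therefore has finite length.

*Step 4: such orbits form a null set.* We use the usual cone argument for a center-stable set. Near $\zeta_*\in\Sigma$, take as coordinates the relative positions and the projections $\xi_j$ of $x_j$ onto $p(\zeta_*)^\perp$. By (10), $Y$ is a linear map $L$ plus a remainder whose Lipschitz constant tends to zero on small balls about $\zeta_*$. The map $L$ is zero on the positions and acts on the headings by

$$\xi_j\mapsto\kappa(\zeta_*)\Big(\frac1n\sum_k\xi_k-s_jc_*\xi_j\Big).$$

It is symmetric, and its diagonal entries with $s_j=-1$ are positive. So it has a least positive eigenvalue $\sigma_*$.

Choose a ball on which the remainder has Lipschitz constant at most $\sigma_*/4$. Take two orbits that stay in this ball. Split their difference as $\delta_++\delta_-$, along the positive and nonpositive eigenspaces of $L$. Whenever $|\delta_+|>|\delta_-|$,

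$$\frac d{d\tau}\big(|\delta_+|^2-|\delta_-|^2\big)\ge2\sigma_*|\delta_+|^2-\tfrac12\sigma_*\big(|\delta_+|^2+|\delta_-|^2\big)\ge\sigma_*\big(|\delta_+|^2-|\delta_-|^2\big).$$

This would force unbounded growth, so $|\delta_+|\le|\delta_-|$. The points whose orbits stay in the ball thus lie on a Lipschitz graph of positive codimension, which is null.

Countably many such open balls cover $\Sigma$. By Step 3, an orbit approaching $\Sigma$ stays in one of them from some integer time onward. The flow maps of $Y$ are locally bi-Lipschitz, so the initial states of these orbits form a null set. Finally, $\{m=0\}$ is null. □

**Remark:** When $\eta>0$, each solution in the limit set has constant relative positions, and its common heading follows the gradient flow of $\mp\frac12p^TAp$. In this case we claim convergence to $M$, but not to a single heading. □

**Remark:** Some exceptional set is unavoidable. If all positions and headings lie along one line, every invariant law gives $a=0$, and vehicles facing each other collide. □

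## V. Circling and helical formation laws

We now turn the local law of Proposition 1 into an almost global one, using an optimal control problem that has the symmetries of the formation. The regularity of value functions away from a cut locus is classical [11], and Rifford and Trélat [12] used it to stabilize driftless systems. We prove the version needed here.

Using an invariant cutoff, extend $a^0$ to a smooth, compactly supported law on $\mathcal M$. Write $\nabla_x$ for the gradient in the headings. Choose a smooth function $Q$ with the same symmetries as $W_0$, positive off $\mathcal T$, such that

$$Q=\begin{cases}-\dot W_0|_{a^0}+\frac12|\nabla_xW_0|^2&\text{near }\mathcal T,\\[2pt] \sum_{j<k}\big[(\rho_{jk}-\rho_0)^{-2}+\rho_{jk}\big]&\text{outside a compact set.}\end{cases} \tag{11}$$

For $b\in L^2([0,\infty),\mathbb R^{3n})$, apply the controls $a_j=a_j^0+P_jb_j$. Let $W(\zeta)$ be the infimum of

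$$J=\int_0^\infty\big(\tfrac12|b|^2+Q\big)\,dt$$

over trajectories in $\mathcal M$ that start at $\zeta$.

Let $B(\rho)=(\rho-\rho_0)^{-1}+\rho^2$. Since $|\dot\rho_{jk}|\le2$, we have $|\frac d{dt}B(\rho_{jk})|\le4Q$ outside the compact set in (11). So there is a constant $C_0$ such that every trajectory obeys

$$B(\rho_{jk}(t))\le C_0+B(\rho_{jk}(0))+4J. \tag{12}$$

**Proposition 3:** Take any formation satisfying condition 1 or 2 of Proposition 1. There is an open set $\Lambda\supset\mathcal T$, with $\mathcal M\setminus\Lambda$ null, on which $W$ is $C^\infty$. Under the invariant law

$$a=a^0-\nabla_xW, \tag{13}$$

every solution starting in $\Lambda$ stays in $\Lambda$ for all $t\ge0$, satisfies (12) with $J=W(\zeta(0))$, and converges exponentially to $\mathcal T$. The formation is exponentially stable. If (S) holds, the law can be taken anonymous.

**Proof:** *Step 1: the problem near $\mathcal T$.* Let $N=\{W_0<\epsilon\}$, with $\epsilon$ so small that (4) and the first line of (11) hold on $\bar N$. There,

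$$\tfrac12|b|^2+Q=\tfrac12|b+\nabla_xW_0|^2-\dot W_0. \tag{14}$$

A trajectory of finite cost approaches $\mathcal T$ along some sequence of times. If it starts in $N$ and leaves $N$, then (14), applied after its returns to $N$, shows that it costs at least $\epsilon$. If it stays in $N$, it costs at least $W_0(\zeta)$, with equality only for $b=-\nabla_xW_0$.

Hence $W=W_0$ on $N$, and the unique minimizer follows this local law. By (4), it stays in $N$ and converges exponentially.

*Step 2: existence of minimizers.* The set of admissible positions is open and path connected: one can dilate a configuration, rearrange it and contract it. Traverse a path to the desired positions with all speeds below one. Each vehicle's motion can be approximated uniformly by unit-speed zigzags. The corners, and the initial and final headings, can be smoothed over arbitrarily short times. So every state can be steered into $N$, and $W$ is finite. A control that steers one state into $N$ also steers nearby states there, at nearly the same cost. So $W$ is upper semicontinuous.

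Consider trajectories with bounded costs and convergent initial states. By (12) they lie in a compact set, and their controls are bounded in $L^2$. Along a subsequence, the controls converge weakly and the trajectories converge locally uniformly. The system is affine in $b$, so the limit is a trajectory, and its cost is at most the lower limit of the costs.

Thus minimizers exist. By upper semicontinuity, any sequence of minimizers with convergent initial states has a subsequence converging to a minimizer. Every minimizer from $\zeta$ is in $N$ at all times $T>W(\zeta)/\inf_{\mathcal M\setminus N}Q$.

*Step 3: extremals.* If a minimizer is in $N$ at time $T$, its control locally minimizes

$$J_T(\zeta,b)=\int_0^T\big(\tfrac12|b|^2+Q\big)\,dt+W_0(\zeta(T)).$$

This function is smooth in $(\zeta,b)$, because trajectories of a smooth control-affine system depend smoothly on the initial state and on $b\in L^2[0,T]$ (see [13]).

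Let $\pi$ solve the adjoint equation with $\pi(T)=dW_0(\zeta(T))$, and let $\pi^x$ be its heading component. Then

$$\partial_bJ_T=b+\pi^x,\qquad \partial_\zeta J_T=\pi(0). \tag{15}$$

The endpoint is free, so no abnormal case arises. At a minimizer, $b=-\pi^x$, and $(\zeta,\pi)$ follows the flow of the Hamiltonian

$$H=Q+\langle\pi,X^0\rangle-\tfrac12|\pi^x|^2,$$

where $X^0$ is the vector field of the law $a^0$.

For $w\in N$, run this flow backward for time $T$ from $(w,dW_0(w))$. On the open set of $w$ for which this is possible, call the result $(E_T(w),\pi_T(w))$. Let $S_T(w)$ be the value of $J_T$ on this extremal. By (15),

$$dS_T=\pi_T\circ dE_T. \tag{16}$$

Call a minimizer *regular* if $dE_T$ is invertible at its endpoint $w=\zeta(T)\in N$. This does not depend on $T$, since increasing $T$ moves $w$ by the flow of the local law. Define $\Lambda$ as the set of states with exactly one minimizer, that minimizer being regular. By Step 1, $N\subset\Lambda$.

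*Step 4: the complement of $\Lambda$ is null.* By Sard's theorem, we may discard the critical values of all $E_T$ with $T$ an integer. A remaining state $\zeta\notin\Lambda$ has two distinct regular minimizers. For a large integer $T$, they give two local inverses $I_1,I_2$ of $E_T$ near $\zeta$.

The functions $S_T\circ I_1$ and $S_T\circ I_2$ agree at $\zeta$. By (16), their differentials there are the two initial covectors, which differ because the extremals differ. So $\zeta$ lies in the regular part of the zero set of $S_T\circ I_1-S_T\circ I_2$, which is a hypersurface. Countably many local inverses cover all regular points, so these states form a null set.

*Step 5: $\Lambda$ is open and $W$ is smooth on it.* Let $\zeta\in\Lambda$. By Step 2, there is a $T$ such that all minimizers from states near $\zeta$ are, at time $T$, close to the endpoint $w\in N$ of the minimizer from $\zeta$. Near $w$, the map $E_T$ is a diffeomorphism. So these minimizers are unique and regular, and $W=S_T\circ E_T^{-1}$ near $\zeta$. By (16), $dW$ is the initial covector, so the optimal control is given by (13).

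*Step 6: $\Lambda$ is forward invariant.* Let $\zeta(t)$ be the minimizer from a state in $\Lambda$. Its tail is the only minimizer from $\zeta(t)$, since another could be spliced onto the initial segment.

To see that the tail is regular, linearize (15). A variation $\delta b$ lies in the kernel of the Hessian $\partial_b^2J_T$ exactly when $\delta b=-\delta(\pi^x)$ for a solution of the linearized Hamiltonian system that has $\delta\zeta(0)=0$ and is tangent to the graph of $dW_0$ at time $T$. Such a solution is determined by $\delta\zeta(T)\in\ker dE_T$, and it is nonzero exactly when $\delta b\ne0$.

The Hessian at a minimizer is nonnegative. So a minimizer is regular exactly when its Hessian is positive on every nonzero variation. For $T>t$, the Hessian of the tail is the restriction of this form to variations vanishing on $[0,t]$. It is therefore positive as well, and $\zeta(t)\in\Lambda$.

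The solutions of (13) in $\Lambda$ are thus the minimizers, and the conclusions follow from (12) and Steps 1 and 2. The set $\Lambda$ and the function $W$ inherit every symmetry of $a^0$ and $Q$. □

**Remark:** Proposition 3 applies, for example, to $n$ equally spaced vehicles on one circle, or to any placement of vehicles on coaxial helices of common radius and pitch. For $n=2$, the limit set in [1, Prop. 5] also contains leader–follower motions, whereas here it is a single shape. On the other hand, (13) is given through a value function rather than in closed form. As in [1], no bound on curvature is imposed. □

## VI. Multi-vehicle formations by pairwise averaging

It is natural to ask whether the unmodified law (2) already satisfies the conclusion of Proposition 2. We show that it does not. Throughout the counterexample we take $\rho_0=0$, the lower sign in (2), $f$ as in (3), and smooth gains $\mu,\eta$ that are constant for large $\rho$.

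Place the vehicles on a line with direction $e$, at distinct coordinates $\ell_j$. Let a front group have heading $e$ (write $s_j=1$) and a rear group have heading $-e$ (write $s_j=-1$). All controls vanish, and the groups fly apart.

Give vehicle $j$ a small displacement $q_j$ and a small heading component $\theta_j$ in one direction normal to $e$. Let the gap between the groups tend to infinity. Within a group, put $\beta_{jk}=(q_j-q_k)/(\ell_j-\ell_k)$. Between groups, put $\beta_{jk}=0$ and use the limiting gains. The linearization of (2) is $\dot q_j=\theta_j$ and

$$n\dot\theta_j=\sum_{k\ne j}\Big[\mu_{jk}(\theta_k-s_js_k\theta_j)+\big(\eta_{jk}-s_j\operatorname{sgn}(\ell_j-\ell_k)f_{jk}\big)(s_j\beta_{jk}-\theta_j)\Big]. \tag{17}$$

Its state consists of the $\theta_j$ and the differences $q_j-q_k$ within each group.

**Proposition 4:** In each of the following cases there are gains with $\mu>\eta/2>0$, and a nonempty open set of initial states, for which the solutions of (1), (2) satisfy $\rho_{1n}(t)/t\to2$ and $x_1\cdot x_n\to-1$:

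- (a) any $n\ge3$, with $\mu$ and $\eta$ constant;
- (b) $n=4$, with $\mu(\rho)=K\eta(\rho)$ for any prescribed $K>1/2$.

**Proof:** *Step 1: it suffices to make (17) Hurwitz.* Let vehicle $1$ be in the front group and vehicle $n$ in the rear group. Use a moving frame with first vector $e_{1n}$ that does not twist about $e_{1n}$. Measure positions from vehicle $1$ in the front group and from vehicle $n$ in the rear group. Let $\ell$ collect their components along $e_{1n}$, and let $\xi$ collect the normal components of these positions and of the headings. Put $\epsilon=1/\rho_{1n}$.

The equations are smooth in $(\xi,\ell,\epsilon)$ up to $\epsilon=0$. The set $\xi=0$ is invariant, and the frame turns at rate $O(\epsilon|\xi|)$. So near the chosen configuration $\ell^*$,

$$\dot\xi=L\xi+O\big((|\xi|+|\ell-\ell^*|+\epsilon)|\xi|\big),\qquad \dot\ell=O(|\xi|^2),\qquad \dot\rho_{1n}=2+O(|\xi|^2),$$

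where $L$ consists of two copies of (17).

If $L$ is Hurwitz, a quadratic Lyapunov function shows that $\xi$ decays exponentially while the state stays near $(0,\ell^*,0)$. Meanwhile $\epsilon$ decreases, and $\ell$ changes by only $O(|\xi(0)|^2)$. So all states close enough to $(0,\ell^*,0)$, with $\epsilon>0$, stay near it forever and behave as claimed.

*Step 2: choice of gains in (a).* Let the front group be $1,\dots,N$, where $N=n-1$. Write $f=\alpha-\phi/\rho^2$, and for now take $\alpha=0$. Put

$$\Theta=\sum_{k=1}^n\theta_k,\qquad \gamma=(n-1)\eta+(n-2)\mu,\qquad \gamma'=(n-1)\eta-(n-2)\mu.$$

Then (17) becomes $n\dot\theta_n=\mu\Theta-\gamma'\theta_n$ and, for $j\le N$,

$$n\dot\theta_j=\mu\Theta-\gamma\theta_j+\sum_{k\le N,\ k\ne j}\Big[\eta\beta_{jk}+\phi\,\frac{\operatorname{sgn}(\ell_j-\ell_k)}{(\ell_j-\ell_k)^2}(\beta_{jk}-\theta_j)\Big].$$

Let $\mathcal S_i$ be the system obtained by keeping only the bracketed terms with $j,k\le i$, and only the differences $q_j-q_1$ with $j\le i$. We make $\mathcal S_1,\dots,\mathcal S_N$ Hurwitz in turn by separating scales, as in the Fisher–Fuller argument [14].

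For $1\le i\le N$, define

$$\Delta_i=\frac{i}{\gamma-(i-1)\eta}+\frac{N-i}{\gamma}+\frac1{\gamma'}-\frac1\mu .$$

These numbers increase strictly with $i$. Also $\mu\Delta_1$ increases with $\mu$ and vanishes at $\mu=(n-1)\eta/n$. Fix $\mu$ slightly below this value. Then $\mu>\eta/2$, $\gamma'>0$ and

$$\Delta_1<0<\Delta_2<\dots<\Delta_N.$$

The matrix of $\mathcal S_1$ is a positive multiple of $\mu\mathbf 1\mathbf 1^T-\operatorname{diag}(\gamma,\dots,\gamma,\gamma')$. By Cauchy–Schwarz and $\Delta_1<0$, it is negative definite.

*Step 3: the first pair.* Take $\ell_1-\ell_2=1$ and write $\beta=\beta_{12}$. In $\mathcal S_2$,

$$\dot\beta=\theta_1-\theta_2,\qquad n(\dot\theta_1-\dot\theta_2)=-\gamma(\theta_1-\theta_2)+\phi(2\beta-\theta_1-\theta_2). \tag{18}$$

At $\phi=0$ the system is block triangular. Its spectrum is that of $\mathcal S_1$ together with a simple zero. The null vector with $\beta=1$ has

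$$\theta_1=\theta_2=\theta^*=\frac{\mu\Theta+\eta}{\gamma},\qquad \mu\Theta=-\frac{2\eta}{\gamma\Delta_1}.$$

Since $\Delta_2-\Delta_1=2\eta/(\gamma(\gamma-\eta))$, the inequality $\Delta_2>0$ gives $\theta^*>1$.

By (18), the derivative of $\beta+n(\theta_1-\theta_2)/\gamma$ is $\phi(2\beta-\theta_1-\theta_2)/\gamma$. So the zero eigenvalue moves to

$$2\phi(1-\theta^*)/\gamma+o(\phi).$$

Fix $\phi>0$ small enough that $\mathcal S_2$ is Hurwitz.

*Step 4: the remaining vehicles.* Suppose $\mathcal S_i$ is Hurwitz, with $2\le i<N$. Put $\ell_{i+1}=\ell_1+1/\epsilon$, where $\epsilon$ is small and of either sign. Use the new variable $\beta=\beta_{i+1,1}$. Then

$$\dot\beta=\epsilon(\theta_{i+1}-\theta_1).$$

For $j\le i$ we have $\beta_{i+1,j}=\beta+O(\epsilon)$, and the new terms in $\phi$ are $O(\epsilon^2)$.

At $\epsilon=0$ we obtain $\mathcal S_i$ driven by a constant $\beta$, so there is a simple zero eigenvalue. In the null vector with $\beta=1$, the quantities $\theta_j$ and $\beta_{jk}$ with $j,k\le i$ all equal one number $\theta$. Indeed, this ansatz reduces the steady-state equations to

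$$(\gamma-(i-1)\eta)\,\theta=\mu\Theta+\eta,\qquad \gamma\theta_{i+1}=\mu\Theta+i\eta,$$

together with $\gamma\theta_j=\mu\Theta$ for $i+1<j\le N$ and $\gamma'\theta_n=\mu\Theta$. Summing the $\theta_j$ gives the consistency condition

$$\mu\Theta\,\Delta_i=-i\eta\Big(\frac1{\gamma-(i-1)\eta}+\frac1\gamma\Big),$$

which has a solution, and $\Theta<0$.

If $\theta_{i+1}=\theta$, the first two equations would give $\theta=1$ and $\mu\Theta=\gamma-i\eta>0$. So $\theta_{i+1}\ne\theta$. The zero eigenvalue moves to $\epsilon(\theta_{i+1}-\theta)+o(\epsilon)$, and one sign of $\epsilon$ makes $\mathcal S_{i+1}$ Hurwitz.

By induction $\mathcal S_N$ is Hurwitz. It remains so for small $\alpha>0$, with $r_o^2=\phi/\alpha$. This proves (a).

*Step 5: case (b).* Take two pairs, each of length one. Let $\eta=1$ for $\rho\le2$ and $\eta=\eta_\infty$ for large $\rho$. Take $\alpha=1/4$, and choose $r_o$ so that $f(1)=-\phi$. At $\eta_\infty=0$ the two pairs decouple in (17). Up to symmetry, each obeys $\dot\beta=\theta_1-\theta_2$ and

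$$4\dot\theta_{1,2}=K(\theta_{2,1}-\theta_{1,2})+(1\pm\phi)(\beta-\theta_{1,2})+\tfrac12\theta_{1,2}.$$

At $\phi=0$ there are two negative eigenvalues and a simple zero. Equation (18) holds with $\gamma=2K+\frac12$, and $\theta^*=2$. As in Step 3, the system is Hurwitz for small $\phi>0$. It remains so for small $\eta_\infty>0$. □

Thus the two-vehicle hypotheses do not suffice for (2), and neither does any stronger condition of the form $\mu>K\eta$. When $\eta=0$, however, a large constant $\mu$ is enough, provided it may depend on the initial state.

**Proposition 5:** Assume (A1) and (A2). For almost every initial state there is a $\mu_0$ such that, for $\eta=0$ and every constant $\mu>\mu_0$, the solution of (1), (2) exists for all time, keeps its separations in a compact subset of $(\rho_0,\infty)$, and converges to $M$.

**Proof:** Here (2) is (5) with $\lambda=\mu$ and $A=0$. Let $U_0$ be the initial value of $U$, and let $C$ bound every $|F_j|$ on $\{U\le U_0+1\}$.

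By [7], almost every solution of $x_j'=P_jm$ on $(S^2)^n$ converges to alignment. In the time $\mu t$, our system is an $O(1/\mu)$ perturbation of this one with frozen positions. Also $-n\ln(1-\frac1{2n})<0.6$. So, for almost every initial state and all large $\mu$, there is a time at which

$$c>1-\tfrac1{2n},\qquad V<U_0+1. \tag{19}$$

On the closure of this region, $c_j\ge\frac12$ and $D\ge n(1-c)$. Hence $\chi\le2n(1-c)/c\le3D$, and (6) gives

$$\dot V\le-(\mu-3C)D.$$

Where $c=1-\frac1{2n}$, we have $D\ge\frac12$ and $n\dot c\ge\frac34\mu D-C\sqrt{nD}$. For $\mu>3C\sqrt n$, it follows that $\dot V\le0$ throughout the region and $\dot c>0$ on this boundary. So (19) persists. The region does not meet $\Sigma$, and LaSalle's principle applies as in Step 2 of Proposition 2. □

**Remark:** We have not determined whether (2) can converge almost globally with fixed gains when $\eta=0$, or with the upper sign. For $\eta=0$ and constant $\mu$, Proposition 2 shows that adding the single scalar $\Gamma\chi/D$ to the alignment gain is enough. □
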